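\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Pk{{\mathbb P}}
\def\Ok{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\1{{\bf 1}}
\def\Re{{\rm Re\,}}
\def\reg{{\rm reg}}
\def\sing{{\rm sing}}
\def\pv{{\rm p.v.}\!}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\core}{core}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mean values of Coleff-Herrera products]{Bochner-Martinelli currents as mean values of Coleff-Herrera products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Bochner-Martinelli residue current of an arbitrary tuple $f$ of weakly holomorphic functions is the mean value of the Coleff-Herrera products of linear combinations of the $f_i$. This removes the complete intersection hypothesis from a theorem of Passare-Tsikh-Yger and L\"ark\"ang. We determine, in any codimension, exactly when the current is a single Coleff-Herrera product, and when it satisfies the duality theorem. At an isolated zero, we show that its annihilator depends on the choice of generators of the ideal, which answers a question of Jonsson and Wulcan, and that the intersection of all these annihilators is the core of the ideal.
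\end{abstract}

\maketitle

\section{Introduction}

Two residue currents are commonly attached to a holomorphic mapping $f=(f_1,\dots,f_p)$. One is the \emph{Coleff-Herrera product}
\begin{equation*}
\mu^f=\dbar\frac1{f_1}\wedge\dots\wedge\dbar\frac1{f_p}
\end{equation*}
from \cite{CH}. The other is the \emph{Bochner-Martinelli current} $R^f=\sum R^f_k$ from \cite{PTY} and \cite{A1}, where $R_k^f$ is a $(0,k)$-current with values in $\bigwedge^k\C^p$. If $f$ defines a complete intersection, then
\begin{equation}\label{eqbmch}
R^f=\mu^f\wedge e_p\wedge\dots\wedge e_1,
\end{equation}
where $e_1,\dots,e_p$ is the standard basis of $\C^p$. On a complex manifold this is due to Passare, Tsikh and Yger, \cite{PTY}. L\"ark\"ang proved it for weakly holomorphic functions on any analytic space $Z$ of pure dimension, \cite[Theorem~6.3]{L1}. For general $f$ the equality is false.

The purpose of this article is to give the formula that replaces \eqref{eqbmch} when no assumption is made on the codimension. We prove in Theorem~\ref{thmmean} that if $f$ is weakly holomorphic, and not identically zero on any component of $Z$, then
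\begin{equation}\label{eqintro}
R^f_k=\pv\int_{(\Pk^{p-1})^k}\1_{\{f=0\}}\Big(\dbar\frac1{\alpha_1\cdot f}\wedge\dots\wedge\dbar\frac1{\alpha_k\cdot f}\Big)\wedge\alpha_k\wedge\dots\wedge\alpha_1\,d\nu(\alpha)
\end{equation}
for $1\le k\le p$. Here $\nu$ is the product of the Fubini-Study probability measures, and the currents are formed in the normalization and pushed forward to $Z$, as in \cite{L1}. For a complete intersection and $k=p$, the integrand is constant almost everywhere by the transformation law, and \eqref{eqintro} reduces to \eqref{eqbmch}. In general the integrand is not absolutely integrable, so the principal value is needed.

Mean values have been used in this context before. In \cite{PTY}, $R^f$ is obtained by first averaging residue integrals over a simplex and then passing to a limit, whereas in \eqref{eqintro} the residue currents themselves are averaged. Our model is the result of Andersson, Samuelsson Kalm, Wulcan and Yger, \cite{ASWY}, that the positive currents $\1_{\{f=0\}}(dd^c\log|f|^2)^k$ are mean values of Vogel cycles.

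It is natural to ask when the mean value is a single Coleff-Herrera product, times a constant multivector. By Theorem~\ref{thmsingle}, this happens at a point of the normalization if and only if, after a unitary change of $f$, we have $f=(g,h)$, where $g$ is a complete intersection and $|h|=o(|g|)$ along the zero set. This is therefore the exact hypothesis for a formula like \eqref{eqbmch}. As a consequence, we answer affirmatively Question~B of Wulcan, \cite{W2}, on weighted Bochner-Martinelli currents.

On a complex manifold, the \emph{duality theorem} of \cite{DS} and \cite{P}, together with \eqref{eqbmch}, shows that the annihilator $\ann R^f$ equals the ideal $J=(f_1,\dots,f_p)$ when $f$ is a complete intersection. In general one has only $\ann R^f\subseteq J$, \cite{A1}. When the zero set is a point, Jonsson and Wulcan proved that equality holds precisely when $J$ is a complete intersection ideal, \cite[Theorem~A]{JW}, using a theorem of Hickel on Jacobians. In Theorem~\ref{thmduality} we characterize equality for arbitrary zero sets, by a different method. In particular, if $f$ is a minimal system of generators of $J$, then
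\begin{equation*}
\ann R^f=J\quad\Longleftrightarrow\quad f\text{ is a complete intersection}.
\end{equation*}
With the appropriate notion of annihilator, this holds for weakly holomorphic functions whenever the normalization is Cohen-Macaulay, for instance on all curves and surfaces. It fails at every point of the normalization which is not Cohen-Macaulay.

Jonsson and Wulcan also asked whether, at an isolated zero, $\ann R^f$ depends only on $J$, \cite[Question~D]{JW}, and if so, for an algebraic description of this ideal. Example~\ref{exquestion} shows that the answer is negative. Nevertheless, the currents do determine a canonical ideal. In Theorem~\ref{thmcore} we deduce from \eqref{eqintro} that
\begin{equation*}
\bigcap_{(f)=J}\ann R^f=\core(J),
\end{equation*}
where the \emph{core}, introduced by Rees and Sally in \cite{RS}, is the intersection of all reductions of $J$.

\section{Residue currents and meromorphic forms}\label{sectprel}

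Let $Z$ be a reduced analytic space of pure dimension $n\geq1$, with normalization $\pi:X\to Z$. We identify weakly holomorphic functions on $Z$ with holomorphic functions on $X$. Throughout, $f=(f_1,\dots,f_p)$ is such a tuple, not identically zero on any irreducible component, and $V_f\subseteq X$ is its zero set. It is a \emph{complete intersection} if $V_f$ has codimension $p$. The currents on $Z$ in \cite{L1} are the push-forwards of the corresponding currents on $X$. We therefore work on $X$, and identities on $Z$ follow by applying $\pi_*$.

We use the following facts about pseudomeromorphic currents, see \cite{AW1}, \cite[Section~3]{L1} and \cite[Section~2]{AW2}. If $T$ is pseudomeromorphic, $g$ is a holomorphic function and $h$ is a holomorphic tuple, then $\dbar T$ and the analytic continuations
\begin{equation*}
\dbar\frac1g\wedge T:=\frac{\dbar|g|^{2\lambda}}{g}\wedge T\Big|_{\lambda=0},\qquad \1_{V_h}T:=T-|h|^{2\lambda}T\big|_{\lambda=0}
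\end{equation*}
are pseudomeromorphic. The last two have support in $V_g\cap\supp T$ and $V_h\cap\supp T$ respectively. Both operations commute with push-forwards under modifications, and $\dbar(1/g)\wedge T=0$ if $\supp T\subseteq V_g$. Moreover,
\begin{equation}\label{eqconj}
\bar gT=0\quad\text{and}\quad d\bar g\wedge T=0\quad\text{if }\supp T\subseteq V_g.
\end{equation}
The \emph{dimension principle} says that $T=0$ if $T$ has bidegree $(*,k)$ and support on a variety of codimension $>k$. Finally, fix a smooth increasing function $\chi$ on $[0,\infty)$ which is $0$ near $0$ and $1$ near $\infty$. Then
\begin{equation}\label{eqcutoff}
\lim_{\epsilon\to0^+}\chi(|h|^2/\epsilon)T=T-\1_{V_h}T.
\end{equation}

A meromorphic form $\omega$ on $X$ is identified with its principal value current. For $g=(g_1,\dots,g_k)$ we define
\begin{equation*}
\mu^g\wedge\omega:=\dbar\frac1{g_1}\wedge\dots\wedge\dbar\frac1{g_k}\wedge\omega
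\end{equation*}
by applying the factors one at a time, from right to left.

Let $E=\C^p$, and let the $e_i$ anticommute with $1$-forms. As in \cite{A1}, let $\delta_f$ be interior multiplication by $\sum f_ie_i^*$ on $\bigwedge E$, and put
\begin{equation*}
\nabla_f=\delta_f-\dbar,\qquad\sigma=\sum\frac{\bar f_ie_i}{|f|^2},\qquad u_k=\sigma\wedge(\dbar\sigma)^{k-1},\qquad u=\sum u_k.
\end{equation*}
Then $\nabla_fu=1$ outside $V_f$. We define
\begin{equation*}
U^f\wedge\omega:=|f|^{2\lambda}u\wedge\omega\big|_{\lambda=0},\qquad R^f\wedge\omega:=\dbar|f|^{2\lambda}\wedge u\wedge\omega\big|_{\lambda=0}.
\end{equation*}
For $\omega=1$ all these currents are the ones in \cite{L1}.

We recall why the continuations exist, since the notation will be used throughout. Over a relatively compact open subset of $X$, Hironaka's theorem gives a smooth modification $\kappa:Y\to X$ such that, in suitable local coordinates $y$,
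\begin{equation}\label{eqres}
\kappa^*f=f_0f',\qquad\kappa^*\omega=\omega'/v,
\end{equation}
where $f_0$ and $v$ are monomials, $f'$ is a non-vanishing holomorphic tuple and $\omega'$ is holomorphic. Let $D$ be the divisor of $f_0$, and let $\sigma'$ and $u'_k$ be the smooth forms associated with $f'$. Since $\kappa^*u_k=u_k'/f_0^k$, the continuations exist, their values are pseudomeromorphic, and
\begin{equation}\label{eqRlocal}
R^f_k\wedge\omega=\kappa_*(\rho\wedge u'_k\wedge\omega'),\qquad
\rho:=\frac{\dbar|f_0|^{2\lambda}}{f_0^kv}\Big|_{\lambda=0}=\sum_{y_i\mid f_0}\Big(\prod_{l\ne i}\frac1{y_l^{b_l}}\Big)\dbar\frac1{y_i^{b_i}}.
\end{equation}
Here $f_0^kv=\prod y_l^{b_l}$, and $\rho\wedge u_k'\wedge\omega'$ is the local expression of a global current on $Y$.

\section{Iterated principal values}\label{sectpv}

The integrand in \eqref{eqintro} is singular on a set of critical values of mappings that need not be proper, and we do not know that this set lies in an analytic hypersurface. We therefore take principal values in one variable at a time. Let $dA$ denote the area form on $\C$.

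\begin{df}
If $\Phi$ has compact support in $\C$, and agrees almost everywhere with a function which is smooth outside a finite set $S$, we put
\begin{equation*}
\pv\int\Phi\,dA:=\lim_{\epsilon\to0^+}\int\prod_{s\in S}\chi(|t-s|^2/\epsilon)\,\Phi(t)\,dA(t),
\end{equation*}
provided that the limit exists. In $\C^d$, the principal value is obtained by doing this successively in $t_1,\dots,t_d$, each step being required to make sense for almost all values of the remaining variables. If $d\nu$ is a smooth volume form on a compact complex manifold $P$, we write $\pv\int_P\Phi\,d\nu=c$ if, for \emph{every} finite smooth partition of unity $(\psi_i)$ subordinate to holomorphic charts, the principal values of $\Phi\psi_i\,d\nu$ in these charts exist and have sum $c$.
\end{df}

The principal value does not depend on $S$, is linear in $\Phi$, and is unchanged if $\Phi$ is altered on a null set. If it exists and $\Phi$ is integrable, it is the Lebesgue integral.

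Let $\Delta$ be a normal crossings divisor on a complex manifold $W$. At a point $w$, let $y_1,\dots,y_r$ be defining functions of the branches of $\Delta$ through $w$. We say that a current $\tau$ is \emph{adapted} to $\Delta$ if, near each $w$, it is a finite sum of smooth forms times tensor products of currents $1/y_i^b$ and $\dbar(1/y_i^b)$ in distinct variables $y_i$. Such a current is pseudomeromorphic.

We call $w$ \emph{regular} for a holomorphic mapping $t:W\to\C^d$ if $dy_1,\dots,dy_r$, $dt_1,\dots,dt_d$ are linearly independent at $w$. Then $(y,t)$ is part of a coordinate system in which $\tau$ depends smoothly on $t$. Hence $\tau$ has well-defined restrictions $\tau|_{t=c}$ to the fibers near $w$. They are obtained by restricting the smooth forms, and are adapted to $\Delta\cap\{t=c\}$.

\begin{lma}\label{lmapv}
Let $W=Y\times\Omega$, where $Y$ is a manifold of dimension $n$ and $\Omega\subseteq\C^d_t$ is open. Let $\tau$ be an $(n,n)$-current on $W$, adapted to $\Delta$, with support in a compact set $K$. Then for almost all $c$, every point of $K\cap\{t=c\}$ is regular for $t$, and $\Phi(c):=\langle\tau|_{t=c},1\rangle$ satisfies
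\begin{equation*}
\pv\int\Phi\,dA(t_1)\cdots dA(t_d)=\langle\tau,dA(t_1)\wedge\dots\wedge dA(t_d)\rangle.
\end{equation*}
\end{lma}

\begin{proof}
For $0\le j\le d$, let $t^{(j)}=(t_{j+1},\dots,t_d)$ and $\eta_j=dA(t_1)\wedge\dots\wedge dA(t_j)$. Let $B_j\subseteq\C^{d-j}$ be the image under $t^{(j)}$ of the points of $K$ that are not regular for $t^{(j)}$. It is compact, and $B_d=\emptyset$. It is a null set by Sard's theorem, applied to $W$ and to the intersections of branches of $\Delta$. Outside $B_j$ we have the smooth function
\begin{equation*}
\Phi_j(c):=\langle\tau_c,\eta_j\rangle,\qquad\tau_c:=\tau|_{t^{(j)}=c}.
\end{equation*}
Since $\Phi_0=\Phi$ and $\Phi_d=\langle\tau,\eta_d\rangle$, it is enough to prove that
\begin{equation}\label{eqstep}
\pv\int\Phi_{j-1}(s,c)\,dA(s)=\Phi_j(c)\quad\text{for }j\geq1,\ c\notin B_j.
\end{equation}

Let $W_c=\{t^{(j)}=c\}$. Near $K\cap W_c$, the divisor $\Delta\cap W_c$ has normal crossings. A point of $K\cap W_c$ which is not regular for $t^{(j-1)}$ is a critical point of $t_j$, either on $W_c$ or on an intersection of branches of this divisor. A holomorphic function is locally constant on its critical set, so by compactness $S=\{s:(s,c)\in B_{j-1}\}$ is finite. By Fubini's theorem in coordinates as above,
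\begin{equation*}
\int\psi(s)\Phi_{j-1}(s,c)\,dA(s)=\langle\tau_c,\psi(t_j)\eta_j\rangle
\end{equation*}
for every smooth $\psi$ vanishing near $S$. Take $\psi=\prod_{s\in S}\chi(|\cdot-s|^2/\epsilon)$. For small $\epsilon$ we have $1-\psi=\sum_{s\in S}(1-\chi(|\cdot-s|^2/\epsilon))$, so by \eqref{eqcutoff} the right-hand side tends to
\begin{equation*}
\Phi_j(c)-\sum_{s\in S}\langle\1_{\{t_j=s\}}\tau_c,\eta_j\rangle.
\end{equation*}
Since $\eta_j$ contains the factor $d\bar t_j$, the sum vanishes by \eqref{eqconj}. This proves \eqref{eqstep}.
\end{proof}

\section{The mean value formula}\label{sectmean}

Let $1\le k\le p$ and $P=(\Pk^{p-1})^k$. Let $d\nu=d\nu_1\wedge\dots\wedge d\nu_k$, where $d\nu_j$ is the unitarily invariant volume form of mass $1$ on the $j$th factor. For $\alpha\in P$, choose representatives $\alpha_j=\sum_i\alpha_{ji}e_i\in E$ and put $g_j=\alpha_j\cdot f=\sum_i\alpha_{ji}f_i$. For almost all $\alpha$, no $g_j$ vanishes identically on a component of $X$, and we define
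\begin{equation*}
\mu_\alpha\wedge\omega:=\1_{V_f}\Big(\dbar\frac{\alpha_1}{g_1}\wedge\dots\wedge\dbar\frac{\alpha_k}{g_k}\wedge\omega\Big),
\end{equation*}
where $\dbar(\alpha_j/g_j)=\dbar(1/g_j)\wedge\alpha_j$. This does not depend on the representatives. For $\omega=1$ it is $\1_{V_f}\mu^g\wedge\alpha_k\wedge\dots\wedge\alpha_1$, the integrand in \eqref{eqintro}.

\begin{thm}\label{thmmean}
Let $f=(f_1,\dots,f_p)$ be weakly holomorphic on $Z$, and not identically zero on any irreducible component. Let $\omega$ be a meromorphic form, and let $1\le k\le p$. Then for every test form $\varphi$ on $X$, and in particular for every test form on $Z$,
\begin{equation*}
\langle R_k^f\wedge\omega,\varphi\rangle=\pv\int_P\langle\mu_\alpha\wedge\omega,\varphi\rangle\,d\nu(\alpha).
\end{equation*}
\end{thm}

When $k=p$, the restriction $\1_{V_f}$ is superfluous for almost all $\alpha$. The theorem then says that the coefficient of $R^f_p$ is the mean value of $(\det\alpha)\mu^{\alpha f}$.

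\begin{proof}
By a partition of unity on $Y$, we may work in one chart where \eqref{eqres} holds, with $\varphi$ a test form in that chart. We call the chart $Y$ and suppress $\kappa^*$. Then $g_j=f_0g_j'$, where $g_j'=\alpha_j\cdot f'$.

We now let $\alpha$ vary, using local holomorphic representatives $\alpha_j$. Since $f'\neq0$, the differential of $g'_j$ in the $j$th factor of $P$ is non-zero along $\{g'_j=0\}$, and $g_j'$ does not depend on the other factors. Hence the hypersurfaces $\{g_j'=0\}$ and $\{y_i=0\}$ form a normal crossings divisor $\Delta$ in $Y\times P$. The tensor product
\begin{equation*}
M:=\rho\wedge\frac{\alpha_1}{g_1'}\wedge\dbar\frac{\alpha_2}{g_2'}\wedge\dots\wedge\dbar\frac{\alpha_k}{g_k'}\wedge\omega',
\end{equation*}
with $\rho$ as in \eqref{eqRlocal}, is thus a current on $Y\times P$ adapted to $\Delta$. We will compute its restrictions to $Y\times\{\alpha\}$, and its integral over $P$.

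First, let $(y,\alpha)$ be regular for the projection to $P$, and keep $\alpha$ fixed. We claim that near $y$,
\begin{equation}\label{eqslice}
M|_\alpha=\1_D\Big(\dbar\frac{\alpha_1}{g_1}\wedge T\Big),\qquad T:=\dbar\frac{\alpha_2}{g_2}\wedge\dots\wedge\dbar\frac{\alpha_k}{g_k}\wedge\omega.
\end{equation}
By regularity, those of the functions $y_i$ and $g'_j$ that vanish at $y$ are part of a coordinate system on $Y$. We can therefore form the tensor product
\begin{equation*}
T':=\frac1{f_0^{k-1}v}\,\dbar\frac{\alpha_2}{g'_2}\wedge\dots\wedge\dbar\frac{\alpha_k}{g'_k}\wedge\omega'.
\end{equation*}
Outside $D$, where $f_0$ is a unit, $T=T'$. As $g_1$ vanishes on $D$, we may replace $T$ by $T'$ in \eqref{eqslice}. From
\begin{equation*}
\dbar|g_1|^{2\lambda}=|g_1'|^{2\lambda}\dbar|f_0|^{2\lambda}+|f_0|^{2\lambda}\dbar|g_1'|^{2\lambda}
\end{equation*}
we get
\begin{equation*}
\dbar\frac{\alpha_1}{g_1}\wedge T'=M|_\alpha+\frac1{f_0^kv}\,\dbar\frac{\alpha_1}{g'_1}\wedge\dots\wedge\dbar\frac{\alpha_k}{g'_k}\wedge\omega'.
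\end{equation*}
The first term has support on $D$. The second is a principal value in the coordinates that divide $f_0$, so $\1_D$ annihilates it. This proves \eqref{eqslice}. The right-hand side of \eqref{eqslice} is the current on $Y$ whose push-forward is $\mu_\alpha\wedge\omega$.

Next, we claim that the push-forward of $M\wedge d\nu$ to $Y$ is
\begin{equation}\label{eqfiber}
\int_PM\wedge d\nu=\rho\wedge u_k'\wedge\omega'.
\end{equation}
For $w\in\C^p\setminus\{0\}$ we have the absolutely convergent integral
\begin{equation*}
\int_{\Pk^{p-1}}\frac{\alpha_j}{\alpha_j\cdot w}\,d\nu_j=\sum\frac{\bar w_ie_i}{|w|^2}.
\end{equation*}
Indeed, by unitary invariance we can take $w=(w_1,0,\dots,0)$, and $\alpha_{ji}/\alpha_{j1}$ has mean value zero for $i>1$. Thus the current $\Theta_j=(\alpha_j/g_j')d\nu_j$ on $Y\times\Pk^{p-1}$ has push-forward $\sigma'$ to $Y$. Consequently $\dbar\Theta_j=\dbar(\alpha_j/g_j')\wedge d\nu_j$ has push-forward $\dbar\sigma'$.

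Locally on $Y$, choose an invertible holomorphic matrix $G(y)$ such that $(G(y)\beta)\cdot f'(y)$ is the first coordinate of $\beta\in\C^p$, and substitute $\alpha_j=G(y)\beta_j$. This is a biholomorphism preserving the fibers over $Y$. Afterwards, $\Theta_j$ and $\dbar\Theta_j$ are locally smooth forms in $(y,\beta_j)$ times currents in $\beta_j$ alone, while $\rho$ is a current in $y$ alone. Fubini's theorem for tensor products now allows us to integrate
\begin{equation*}
M\wedge d\nu=\rho\wedge\Theta_1\wedge\dbar\Theta_2\wedge\dots\wedge\dbar\Theta_k\wedge\omega'
\end{equation*}
over one factor of $P$ at a time. The result is $\rho\wedge\sigma'\wedge(\dbar\sigma')^{k-1}\wedge\omega'$, which is \eqref{eqfiber}.

Finally, let $(\psi_i)$ be a partition of unity subordinate to charts in $P$. In the $i$th chart, apply Lemma~\ref{lmapv} to the coefficients of $M\wedge\varphi$, multiplied by the density of $\psi_i\,d\nu$. Summing over $i$, we get
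\begin{equation*}
\pv\int_P\langle M|_\alpha,\varphi\rangle\,d\nu=\langle M\wedge d\nu,\varphi\rangle.
\end{equation*}
The theorem follows from \eqref{eqslice}, \eqref{eqfiber} and \eqref{eqRlocal}.
\end{proof}

\begin{ex}
Let $f=(z^2,z^3)$ on $\C$, let $k=1$, and let $\varphi=dz$ near $0$. For $\alpha_1=ae_1+e_2$ with $a\ne0$, the function $1/g_1=1/(z^2(a+z))$ has residue $-1/a^2$ at the origin. Hence $\langle\mu_\alpha,\varphi\rangle$ is not integrable near $a=0$.
\end{ex}

\section{Bochner-Martinelli currents that are Coleff-Herrera products}\label{sectsingle}

From now on we consider germs at a point $x\in V_f$ of the normalization. The converse statements have to be formulated there, since $\pi_*$ may annihilate non-zero residue currents, see \cite[Section~5]{L1}. By a \emph{unitary change} of $f$ we mean replacing $f$ by $Af$, where $A$ is a constant unitary matrix. This replaces $\sigma$ by $\bar A\sigma$, so it changes $R^f\wedge\omega$ only by a constant automorphism of $\bigwedge E$.

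\begin{thm}\label{thmsingle}
The following conditions on the germ of $f$ at $x$ are equivalent.
\begin{enumerate}
\item[(i)] $R^f=T\wedge\xi$ for a scalar current $T$ and a constant $\xi\in\bigwedge^kE$.
\item[(ii)] After a unitary change, $f=(g,h)$, where $g=(g_1,\dots,g_k)$ is a complete intersection and $|h|/|f|$ tends to $0$ at every point of $V_f$.
\end{enumerate}
If $f=(g,h)$ is as in {\rm(ii)}, then $R^f=\mu^g\wedge e_k\wedge\dots\wedge e_1$, and $R^f\wedge\omega=R^g\wedge\omega$ for every meromorphic form $\omega$.
\end{thm}

The tuple $h$ is allowed to be empty. The ideal need not be a complete intersection ideal, as $f=(z^3,w^3,z^2w^2)$ shows.

The proof relates $R^f$ to the normal cone of $f$. Embed $X$ in $\C^N_z$, and let $C\subseteq V_f\times\C^p_w$ be the set of points $(\kappa(y),sf'(y))$ with $y\in D$ and $s\in\C$. This is the cone over the exceptional divisor in the closure of the graph of $[f]:X\setminus V_f\to\Pk^{p-1}$. Hence $C$ is analytic of pure dimension $n$, and it projects onto $V_f$.

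Write $R^f_j=\sum_{|I|=j}R^f_I\wedge e_I$, and for $I=(i_1,\dots,i_j)$ let
\begin{equation*}
\theta_I=\sum_l(-1)^{l-1}f'_{i_l}\,df'_{i_1}\wedge\dots\wedge\widehat{df'_{i_l}}\wedge\dots\wedge df'_{i_j}.
\end{equation*}
If $f'$ is multiplied by a function, then $\theta_I$ is multiplied by the $j$th power of that function. For constants $\zeta=(\zeta_I)_{|I|=j}$, put $R_\zeta=\sum\bar\zeta_IR_I^f$, $\theta_\zeta=\sum\zeta_I\theta_I$, $df_\zeta=\sum\zeta_Idf_I$ and $dw_\zeta=\sum\zeta_Idw_I$. The following lemma rests on the positivity argument of \cite{BY}, \cite{A2} and \cite[Section~4]{JW}.

\begin{lma}\label{lmapos}
For $1\le j\le n$ the following are equivalent:
\begin{enumerate}
\item[(a)] $R_\zeta=0$;
\item[(b)] $R_\zeta\wedge df_\zeta=0$;
\item[(c)] the pull-back of $\theta_\zeta\wedge dz_K$ to each component of $D$ vanishes whenever $|K|=n-j$.
\end{enumerate}
They imply that $dw_\zeta\wedge dz_K$ vanishes on $C_\reg$ whenever $|K|=n-j$.
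\end{lma}

\begin{proof}
By \eqref{eqRlocal}, there is a constant $c\neq0$ such that
\begin{equation}\label{eqRzeta}
R_\zeta=c\,\kappa_*\Big(\dbar\frac1{f_0^j}\wedge\frac{\bar\theta_\zeta}{|f'|^{2j}}\Big).
\end{equation}
Clearly (a) implies (b). We have
\begin{equation}\label{eqdf}
df_\zeta=\frac1j\,d(f_0^j\theta_\zeta)=f_0^{j-1}df_0\wedge\theta_\zeta+\frac1jf_0^j\,d\theta_\zeta.
\end{equation}
Since $f_0^j\dbar(1/f_0^j)=0$ and $f_0^{j-1}\dbar(1/f_0^j)\wedge df_0=2\pi i[D]$, the current $R_\zeta\wedge df_\zeta\wedge dz_K\wedge d\bar z_K$ is a non-zero constant times the push-forward of
\begin{equation*}
[D]\wedge|f'|^{-2j}(\theta_\zeta\wedge dz_K)\wedge\overline{(\theta_\zeta\wedge dz_K)}.
\end{equation*}
Up to a constant factor this is a positive measure, so (b) implies (c).

If (c) holds and $y_i$ divides $f_0$, then $\theta_\zeta\wedge dz_K=y_i\eta+dy_i\wedge\eta'$ with $\eta,\eta'$ holomorphic. The conjugate of this form annihilates the $i$th term of $\rho$. Every test form of bidegree $(n,n-j)$ on $X$ is a sum of terms containing a factor $d\bar z_K$, so (a) follows from \eqref{eqRzeta}.

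For the last statement, pull back $dw_\zeta\wedge dz_K$ by $(y,s)\mapsto(\kappa(y),sf'(y))$, where $y$ lies in a component of $D$. As in \eqref{eqdf} we get $s^{j-1}ds\wedge\theta_\zeta\wedge dz_K$, because the $n$-form $d\theta_\zeta\wedge dz_K$ vanishes on $D$. This is zero by (c). These mappings cover $C$, so by Sard's theorem $dw_\zeta\wedge dz_K=0$ on $C_\reg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsingle}]
Assume (ii). Then $V_g=V_f$ near $x$, and $f'=(g',h')$, where $h'=0$ on $D$. After shrinking $X$, the tuple $g'$ is non-vanishing. The difference between the sections $\sigma'$ associated with $(g',h')$ and with $(g',0)$ is a combination of the $\bar h'_i$ with smooth coefficients. By \eqref{eqconj} and \eqref{eqRlocal}, $R^f\wedge\omega=R^g\wedge\omega$. Together with \eqref{eqbmch} for $g$, this proves (i) and the last statement.

Assume (i). Let $H\subseteq\C^N\oplus\C^p$ be the tangent space at a point $(z,w)\in C_\reg$, and let $\tau\neq0$ span $\bigwedge^nH$. Write $\tau=\sum\tau_j$, where $\tau_j\in\bigwedge^{n-j}\C^N\otimes\bigwedge^j\C^p$. Since $\dim V_f<n$, we have $\tau_0=0$. By Lemma~\ref{lmapos}, $\tau_j=0$ for all $j\neq k$. In degree $k$ we have $R_\zeta=0$ whenever $\sum\zeta_I\bar\xi_I=0$, so the lemma also gives $\tau=\gamma\wedge\bar\xi$ for some $\gamma\in\bigwedge^{n-k}\C^N$. Hence
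\begin{equation*}
H=\{\eta:\eta\wedge\tau=0\}=H_1\oplus L,
\end{equation*}
where $H_1=\{\eta\in\C^N:\eta\wedge\gamma=0\}$ and $L=\{\eta\in\C^p:\eta\wedge\bar\xi=0\}$. Here $\dim H_1\le n-k$ and $\dim L\le k$, so equality holds in both.

The space $L$ does not depend on the point, and after a unitary change $L=\C^k\times\{0\}$. Write $f=(g,h)$ accordingly. As $C$ is a cone, $(0,w)\in H$, so $w\in L$. Thus $C\subseteq V_f\times L$, which means that $h'=0$ on $D$. Since $\kappa$ is proper, $|h|/|f|$ tends to $0$ at $V_f$, and in particular $V_g=V_f$ near $x$. Finally, the surjection $C\to V_f$ has rank $\dim H_1=n-k$ on $C_\reg$. Hence $\dim V_f=n-k$, and $g$ is a complete intersection.
\end{proof}

For a tuple $m=(m_1,\dots,m_p)$ of positive integers, let $f^m=(f_1^{m_1},\dots,f_p^{m_p})$. The \emph{weighted} Bochner-Martinelli current of Berenstein and Yger, \cite{BY}, has the coefficients
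\begin{equation*}
R^{f,m}_I:=\Big(\prod_{i\in I}f_i^{m_i-1}\Big)R_I^{f^m}.
\end{equation*}
Wulcan asked whether independence of $m$ characterizes regular sequences, and proved this for monomials with an isolated common zero, \cite[Question~B and Proposition~5.1]{W2}. Entries $f_i\equiv0$ have no effect on the currents, and must be excluded.

\begin{cor}
Assume that no $f_i$ is the zero germ at $x$. Then the germs $R^{f,m}_I$ are independent of $m$ for all $I$ if and only if $f$ is a complete intersection.
\end{cor}

\begin{proof}
For a complete intersection, the independence follows from \eqref{eqbmch} and the transformation law, \cite[Theorem~7.1]{L1}, which gives $\mu^f=\prod f_i^{m_i-1}\mu^{f^m}$.

For the converse, it is enough to find, for each $I$ with $1\le|I|<p$ and $|I|\le n$, a weight $m$ such that $R_I^{f^m}=0$. Indeed, independence then gives $R^f=R^f_p$, and Theorem~\ref{thmsingle} applies with $k=p$.

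Fix $j\notin I$. Take a smooth modification $Y_1\to X$ on which locally $f_i=af_i''$ for $i\in I$, where the $f_i''$ have no common zero. After shrinking $X$, we can choose an integer $r$ larger than the order of $f_j$ along every component of $\{a=0\}$. Let $m_i=r$ for $i\in I$ and $m_i=1$ otherwise, and put $F=f^m$. Choose $Y$ dominating $Y_1$, with $F=F_0F'$ as in \eqref{eqres}. The form $\theta_I$ associated with $F'$ is then $(a^r/F_0)^{|I|}\theta''$, where $a^r/F_0$ is holomorphic and $\theta''$ is the pull-back of a local holomorphic form on $Y_1$.

Let $D'$ be a component of $\{F_0=0\}$. If its image in $Y_1$ has dimension $<n-1$, then the $(n-1)$-form $\theta''\wedge dz_K$ vanishes on $D'$. Otherwise $D'$ is the strict transform of a component of $\{a=0\}$. Since $F_0$ divides $f_j$, it has order $<r$ along $D'$, so $a^r/F_0$ vanishes on $D'$. Thus $R_I^F=0$ by Lemma~\ref{lmapos}.
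\end{proof}

\section{The duality theorem}\label{sectduality}

Let $\Ok=\Ok_{X,x}$, with maximal ideal $\m$, and let $J=(f_1,\dots,f_p)\subseteq\m$. At singular points, the duality theorem with the usual annihilator can fail even for complete intersections, \cite{L2}. As in \cite{L3}, the remedy is to multiply the current by suitable meromorphic forms of top degree.

Let $\omega_X$ be the $\Ok$-module of germs at $x$ of holomorphic $n$-forms on $X_\reg$. Since $X$ is normal, each $\omega\in\omega_X$ is meromorphic. The current $\dbar\omega$ has bidegree $(n,1)$ and support on $X_\sing$, so it vanishes by the dimension principle. Analytic continuation then gives
\begin{equation}\label{eqnabla}
\nabla_f(U^f\wedge\omega)=\omega-R^f\wedge\omega,\qquad\nabla_f(R^f\wedge\omega)=0.
\end{equation}
We define
\begin{equation*}
\Ann R^f:=\{\phi\in\Ok:\phi R^f\wedge\omega=0\text{ for all }\omega\in\omega_X\}.
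\end{equation*}
Since $dz_K\in\omega_X$ for $|K|=n$, this ideal is contained in the usual annihilator $\ann R^f$. The two are equal if $X$ is smooth at $x$.

\begin{thm}\label{thmduality}
Assume that $\Ok$ is Cohen-Macaulay. Then $\Ann R^f\subseteq J$. Equality holds if and only if, after a unitary change, $f=(g,h)$, where $g$ is a complete intersection and the entries of $h$ belong to $\sqrt J\cdot J$. In that case $J=(g)$. In particular, if $f$ is a minimal system of generators of $J$, then $\Ann R^f=J$ if and only if $f$ is a complete intersection.

If $\Ok$ is not Cohen-Macaulay, then there is a complete intersection $g$ with $\Ann R^g\neq(g)$.
\end{thm}

If $V_f=\{x\}$, the condition just says that $J$ can be generated by $n$ elements, so on a manifold we recover the criterion of \cite{JW}. The first of the two lemmas that we need is standard, and does not require $\Ok$ to be Cohen-Macaulay.

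\begin{lma}\label{lmaci}
If $g=(g_1,\dots,g_k)$ is a complete intersection at $x$ and $\omega\in\omega_X$, then each $g_j$ annihilates $R^g\wedge\omega$ and $\mu^g\wedge\omega$.
\end{lma}

\begin{proof}
By the dimension principle, $R^g\wedge\omega=R_k^g\wedge\omega$. Hence \eqref{eqnabla} gives $\delta_gR^g_k\wedge\omega=0$, which is the first claim.

Let $T_{k+1}=\omega$ and $T_j=\dbar(1/g_j)\wedge T_{j+1}$. These currents are $\dbar$-closed, and $\1_{\{g_j=0\}}T_{j+1}=0$ near $x$ by the dimension principle. Therefore
\begin{equation*}
g_jT_j=\dbar(|g_j|^{2\lambda}T_{j+1})|_{\lambda=0}=\dbar T_{j+1}=0,
\end{equation*}
and it follows that $g_jT_1=0$.
\end{proof}

The second lemma is purely algebraic. Let
\begin{equation}\label{eqN}
0\to\Ok\to\mathcal N^0\stackrel{\dbar}{\to}\mathcal N^1\stackrel{\dbar}{\to}\dots\to\mathcal N^n\to0
\end{equation}
be an exact sequence of $\Ok$-modules. Let $\mathcal L(f)$ be the complex $\bigwedge E\otimes\mathcal N^\bullet$ with differential $\nabla_f=\delta_f-\dbar$, where $\bigwedge^jE\otimes\mathcal N^l$ has degree $l-j$. The Koszul complex $\mathcal K(f)=\bigwedge E\otimes\Ok$ is a bounded complex of free modules, so the inclusion $\mathcal K(f)\to\mathcal L(f)$ induces an isomorphism in homology.

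\begin{lma}\label{lmaalg}
Let $U\in\mathcal L(f)$ have degree $-1$, and let $R=1-\nabla_fU$. Then the annihilator of $R$ is contained in $J$. If it equals $J$, then every minimal system of generators of $J$ is a regular sequence.
\end{lma}

\begin{proof}
If $\phi R=0$, then $\phi=\nabla_f(\phi U)$ is a boundary in $\mathcal L(f)$. It is then a boundary in $\mathcal K(f)$, that is, $\phi\in J$.

Assume that $JR=0$, and let $g=(g_1,\dots,g_k)$ be a minimal system of generators. Write $f_i=\sum b_{ij}g_j$. The mapping $e_i\mapsto\sum b_{ij}e_j$ induces an $\Ok$-linear morphism of complexes $\mathcal L(f)\to\mathcal L(g)$ which fixes $1$. We may therefore assume that $f=g$.

Since $g_iR=0$, the element $g_iU-e_i$ is a cycle. It is thus homologous to a cycle $c_i$ in $\mathcal K_1:=\bigoplus\Ok e_j$. By minimality of $g$, we have $c_i\in\m\mathcal K_1$. Hence $\Psi(e_i)=e_i+c_i$ defines an automorphism $\Psi$ of $\mathcal K_1$. It satisfies $\delta_g\Psi=\delta_g$, so it maps the module of cycles onto itself. If $a=\sum a_ie_i$ is a cycle, then $\Psi(a)$ is homologous in $\mathcal L(g)$ to $\sum a_ig_iU=0$. Thus every cycle in $\mathcal K_1$ is a boundary in $\mathcal L(g)$, and hence in $\mathcal K(g)$. The vanishing of the first Koszul homology implies that $g$ is a regular sequence, \cite[Corollary~1.6.19]{BH}.
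\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmduality}]
Assume first that $\Ok$ is Cohen-Macaulay. Choose a finite mapping $q:(X,x)\to(\C^n,0)$. Then $\Ok$ is a free module over $\Ok_n:=\Ok_{\C^n,0}$. Let $\Omega^n$ and $\mathcal C^{n,l}$ denote the germs at $0\in\C^n$ of holomorphic $n$-forms and of $(n,l)$-currents. For $\omega\in\omega_X$, the current $q_*\omega$ is $\dbar$-closed, so it belongs to $\Omega^n$. It is the trace of $\omega$. We use the classical fact that, for $X$ normal, the pairing $(\phi,\omega)\mapsto q_*(\phi\omega)$ identifies $\omega_X$ with ${\rm Hom}_{\Ok_n}(\Ok,\Omega^n)$, see \cite{Ba}. It follows that $\omega_X$ is free over $\Ok_n$, and that the same pairing identifies $\Ok$ with ${\rm Hom}_{\Ok_n}(\omega_X,\Omega^n)$. Put
\begin{equation*}
\mathcal N^l:={\rm Hom}_{\Ok_n}(\omega_X,\mathcal C^{n,l}),
\end{equation*}
with $\Ok$ acting through $\omega_X$. By the Dolbeault-Grothendieck lemma for currents in $\C^n$, the sequence \eqref{eqN} is exact. Define elements of $\mathcal L(f)$ by
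\begin{equation*}
U(\omega)=q_*(U^f\wedge\omega),\qquad R(\omega)=q_*(R^f\wedge\omega).
\end{equation*}
By \eqref{eqnabla}, $R=1-\nabla_fU$. Every element of $\Ann R^f$ annihilates $R$, so $\Ann R^f\subseteq J$ by Lemma~\ref{lmaalg}.

Assume that $f=(g,h)$ is as in the theorem. Then $J=(g)$ by Nakayama's lemma, and $|h|/|f|$ tends to $0$ at $V_f$. By Theorem~\ref{thmsingle} and Lemma~\ref{lmaci}, $\Ann R^f=\Ann R^g\supseteq J$.

Conversely, assume that $\Ann R^f=J$. After reordering, $g=(f_1,\dots,f_k)$ is a minimal system of generators, and $f=(g,ag)$ for a holomorphic matrix $a$. By Lemma~\ref{lmaalg}, $g$ is a complete intersection. We claim that $a$ is constant on $V_f$. The normal cone of $f$ is
\begin{equation*}
C=\{(z,s,a(z)s):z\in V_f,\ s\in\C^k\}.
\end{equation*}
Indeed, $C$ is contained in the right-hand side, which has exactly one irreducible component, of dimension $n$, over each component of $V_f$; and $C$ has pure dimension $n$ and projects onto $V_f$.

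Since $d(ag)=a\,dg+(da)g$, the form $df_I$ is a combination of the $g_i$, with holomorphic forms as coefficients, whenever $|I|>k$. For such $I$ we thus have $R_I^f\wedge df_I=0$. By Lemma~\ref{lmapos}, all $n$-forms $dw_I\wedge dz_K$ with $|I|>k$ vanish on $C_\reg$. Hence the projection $C_\reg\to\C^p$ has rank $\le k$, for otherwise $k+1$ of the $dw_i$ could be completed, by other coordinate differentials, to a basis of a cotangent space. But $(z,s)\mapsto(s,a(z)s)$ has rank $\le k$ everywhere on $(V_f)_\reg\times\C^k$ only if $da=0$ on $(V_f)_\reg$. This proves the claim.

Now make a unitary change which takes the graph of $a(x)$ to $\C^k\times\{0\}$. Then $f$ becomes $(B_1g,B_2g)$, where the matrix $B_1$ is invertible and $B_2$ vanishes on $V_f$. This is the required form.

Finally, assume that $\Ok$ is not Cohen-Macaulay. Let $g=(g_1,\dots,g_r)$ be a maximal regular sequence in $\m$. It is a complete intersection with $1\le r<n$, and there is $\phi\notin(g)$ with $\m\phi\subseteq(g)$. At points near $x$ other than $x$, the function $\phi$ belongs to the ideal generated by $g$. By Lemma~\ref{lmaci}, the $(n,r)$-current $\phi R^g\wedge\omega$ has support at $x$ for every $\omega\in\omega_X$. It vanishes by the dimension principle, so $\phi\in\Ann R^g$.
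\end{proof}

\section{The core of an ideal}\label{sectcore}

Let $J\subseteq\Ok$ be $\m$-primary. An ideal $J'\subseteq J$ is a \emph{reduction} of $J$ if $J^{r+1}=J'J^r$ for some $r$, and $\core(J)$ is the intersection of all reductions. We call an $n$-tuple $g$ that generates a reduction a \emph{reducing tuple}. We need the following facts, see \cite[Chapter~8]{HS}. Every reduction contains a reducing tuple. Every reducing tuple is part of a minimal system of generators of $J$. If $f$ generates $J$, then $(\alpha_1\cdot f,\dots,\alpha_n\cdot f)$ is a reducing tuple for generic $\alpha$. Moreover, $J$ is integral over any reduction, so $|f|/|g|$ is bounded near $x$ when $g$ is a reducing tuple. In particular, $g$ is a complete intersection.

\begin{thm}\label{thmcore}
Let $J\subseteq\Ok$ be $\m$-primary. Let $f$ range over all tuples generating $J$, or only over the minimal ones.
\begin{enumerate}
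\item[(a)] The coefficients of the currents $R^f$ span the same finite-dimensional vector space as the germs at $x$ of the Coleff-Herrera products $\mu^g$ of reducing tuples $g$.
\item[(b)] If $\Ok$ is Cohen-Macaulay, then $\bigcap_f\Ann R^f=\core(J)$.
\end{enumerate}
\end{thm}

\begin{proof}
By the dimension principle, $R^f\wedge\omega=R^f_n\wedge\omega$. Let $g$ be a reducing tuple, and complete it to a minimal system of generators $(g,h)$. For $t>0$, also $f_t=(g,th)$ is a minimal system of generators. On a fixed modification we have $f_t=f_0(g',th')$, and $g'$ is non-vanishing because $|h|/|g|$ is bounded. The form $u_n'$ in \eqref{eqRlocal} therefore depends smoothly on $t$, also at $t=0$. Hence
\begin{equation}\label{eqlimit}
\lim_{t\to0^+}R^{f_t}\wedge\omega=R^g\wedge\omega
\end{equation}
for every meromorphic form $\omega$.

To prove (a), let $\mathcal B$ be the span of the coefficients of the $R^f$, and $\mathcal H$ the span of the $\mu^g$. The elements of $\mathcal B$ have support at $x$. They are annihilated by $J^n$, by \eqref{eqRlocal}, and by the conjugate of $\m$, by \eqref{eqconj}. They thus have bounded order, so $\mathcal B$ is finite-dimensional. By \eqref{eqlimit} and \eqref{eqbmch}, $\mathcal H\subseteq\mathcal B$. If all of $\mathcal H$ vanishes on a test form $\varphi$, then $\langle\mu_\alpha,\varphi\rangle=0$ for almost all $\alpha$, where $k=n$. Theorem~\ref{thmmean} then shows that all of $\mathcal B$ vanishes on $\varphi$. Hence $\mathcal H=\mathcal B$.

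To prove (b), let $\phi\in\core(J)$ and $\omega\in\omega_X$. By Lemma~\ref{lmaci}, $\phi\mu_\alpha\wedge\omega=0$ for almost all $\alpha$, so $\phi R^f\wedge\omega=0$ by Theorem~\ref{thmmean}. Conversely, assume that $\phi\in\Ann R^f$ for every minimal $f$. By \eqref{eqlimit} and Theorem~\ref{thmduality}, $\phi\in\Ann R^g=(g)$ for every reducing tuple $g$. Thus $\phi\in\core(J)$.
\end{proof}

\begin{remark}
On a manifold we get $\core(J)\subseteq\ann R^f\subseteq J$. The core contains the integral closure $\overline{J^n}$ by the Brian\c con-Skoda theorem, so this improves the inclusion $\overline{J^n}\subseteq\ann R^f$ from \cite{PTY}. By Theorem~\ref{thmcore}, it is the best lower bound that depends only on $J$. For an explicit formula for the core, see \cite{PU}.
\end{remark}

It follows that $\ann R^f$ is independent of the generators only if it is always equal to the core. This fails already for very simple ideals.

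\begin{ex}\label{exquestion}
Let $f=(z^3,zw,w^3)$ at $0\in\C^2$, and let $J=(f)$. We first check that $zwR^f=0$; this also follows from \cite{W1}. By \eqref{eqconj}, the coefficient $R^f_{(i,j)}$ is determined by its values on the forms $z^aw^b\,dz\wedge dw$. Rotating $z$ and $w$ shows that such a value vanishes unless $z^{a+1}w^{b+1}=f_if_j$. This leaves the monomials $z^3$, $w^3$ and $z^2w^2$. Only the last one is divisible by $zw$, and it belongs to $J^2\subseteq\ann R^f$. Hence $zwR^f=0$.

Now let $g=(z^3-zw,w^3-zw)$. We have $J=(g)+(zw)$ and
\begin{equation*}
(zw)^3=(zw+g_1)(zw+g_2),
\end{equation*}
so $(zw)^2(1-zw)\in(g)J$. Thus $J^2=(g)J$, and $g$ is a reducing tuple. Since $J$ needs three generators, $zw\notin(g)=\ann R^g$. By \eqref{eqlimit}, the tuple
\begin{equation*}
f_t=(z^3-zw,\ w^3-zw,\ tzw)
\end{equation*}
satisfies $zwR^{f_t}\neq0$ for all small $t>0$. Both $f$ and $f_t$ are minimal systems of generators of $J$, but $\ann R^f\neq\ann R^{f_t}$. This answers Question~D in \cite{JW} in the negative.
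\end{ex}

\begin{thebibliography}{ASWY}

\bibitem[A1]{A1} M. Andersson, \emph{Residue currents and ideals of holomorphic functions}, Bull. Sci. Math. \textbf{128} (2004).

\bibitem[A2]{A2} M. Andersson, \emph{Residues of holomorphic sections and Lelong currents}, Ark. Mat. \textbf{43} (2005).

\bibitem[ASWY]{ASWY} M. Andersson, H. Samuelsson Kalm, E. Wulcan and A. Yger, \emph{Segre numbers, a generalized King formula, and local intersections}, J. Reine Angew. Math. \textbf{728} (2017), arXiv:1009.2458.

\bibitem[AW1]{AW1} M. Andersson and E. Wulcan, \emph{Decomposition of residue currents}, J. Reine Angew. Math. \textbf{638} (2010).

\bibitem[AW2]{AW2} M. Andersson and E. Wulcan, \emph{Direct images of semi-meromorphic currents}, Ann. Inst. Fourier \textbf{68} (2018).

\bibitem[Ba]{Ba} D. Barlet, \emph{Le faisceau $\omega_X^\bullet$ sur un espace analytique $X$ de dimension pure}, Lecture Notes in Math. \textbf{670}, Springer, 1978.

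\bibitem[BY]{BY} C. A. Berenstein and A. Yger, \emph{Analytic residue theory in the non-complete intersection case}, J. Reine Angew. Math. \textbf{527} (2000), arXiv:math/9905051.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, Cambridge University Press, 1993.

\bibitem[CH]{CH} N. Coleff and M. Herrera, \emph{Les courants r\'esiduels associ\'es \`a une forme m\'eromorphe}, Lecture Notes in Math. \textbf{633}, Springer, 1978.

\bibitem[DS]{DS} A. Dickenstein and C. Sessa, \emph{Canonical representatives in moderate cohomology}, Invent. Math. \textbf{80} (1985).

\bibitem[HS]{HS} C. Huneke and I. Swanson, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[JW]{JW} M. Jonsson and E. Wulcan, \emph{On Bochner-Martinelli residue currents and their annihilator ideals}, Ann. Inst. Fourier \textbf{59} (2009), 2119--2142.

\bibitem[L1]{L1} R. L\"ark\"ang, \emph{Residue currents associated with weakly holomorphic functions}, Ark. Mat. \textbf{50} (2012), arXiv:0910.3589.

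\bibitem[L2]{L2} R. L\"ark\"ang, \emph{On the duality theorem on an analytic variety}, Math. Ann. \textbf{355} (2013).

\bibitem[L3]{L3} R. L\"ark\"ang, \emph{Residue currents with prescribed annihilator ideals on singular varieties}, arXiv:1211.3617.

\bibitem[P]{P} M. Passare, \emph{Residues, currents, and their relation to ideals of holomorphic functions}, Math. Scand. \textbf{62} (1988).

\bibitem[PTY]{PTY} M. Passare, A. Tsikh and A. Yger, \emph{Residue currents of the Bochner-Martinelli type}, Publ. Mat. \textbf{44} (2000), 85--117.

\bibitem[PU]{PU} C. Polini and B. Ulrich, \emph{A formula for the core of an ideal}, Math. Ann. \textbf{331} (2005), arXiv:math/0410340.

\bibitem[RS]{RS} D. Rees and J. Sally, \emph{General elements and joint reductions}, Michigan Math. J. \textbf{35} (1988).

\bibitem[W1]{W1} E. Wulcan, \emph{Residue currents of monomial ideals}, arXiv:math/0511373.

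\bibitem[W2]{W2} E. Wulcan, \emph{On weighted Bochner-Martinelli residue currents}, arXiv:0910.0888.

\end{thebibliography}

\end{document}
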